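\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}

\title{The order of reductions and the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected commutative algebraic group over a number field $K$, and let $\Gamma\subseteq G(K)$ be finitely generated. We count the primes of $K$ at which the reduction of $\Gamma$ has order coprime to the residue characteristic. Suppose that $G$ is the universal vector extension of a geometrically simple abelian variety of dimension $g$, in which $\Gamma$ has rank $r\geq 1$. Then only $O(x^{1/2+g/r})$ of these primes have norm at most $x$, so their density is zero for $r>2g$. Likewise, three flat line bundles on an elliptic curve, independent in the Picard group, have simultaneously vanishing $p$-curvature at only $O(x^{5/6})$ primes. Both results come from an unconditional lower bound for the order of the reductions, which applies to every $G$.
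\end{abstract}

\section{Introduction}

Let $G$ be a connected commutative algebraic group over a number field $K$, and let $\Gamma$ be a finitely generated subgroup of $G(K)$. For all but finitely many primes $\p$ of $K$, the reduction of $\Gamma$ is a well-defined finite group $\Gamma_\p$. For a fixed prime number $\ell$, Kummer theory tells us how often $\#\Gamma_\p$ is coprime to $\ell$. Here we ask the same question for $\ell=p$, the residue characteristic of $\p$. So we want to estimate
$$E_\Gamma(x)=\#\{\p:\ \N\p\leq x,\ \ p\nmid \#\Gamma_\p\}\,.$$
This is the only part of the order which depends on the unipotent part of $G$. Division fields do not see it, because a vector group is uniquely divisible. One expects $p$ to divide $\#\Gamma_\p$ almost always, provided that the Zariski closure of $\Gamma$ contains $\Ga$. This is clear if $\Ga$ is a direct factor, so the problem lies with the non-split extensions of abelian varieties. We prove:

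\begin{thm}\label{intro1}
Let $G$ be an extension of a geometrically simple abelian variety $A$ of dimension $g\geq 1$ by $\Ga^u$, with $u\geq 1$. Suppose that $\Gamma$ is Zariski dense in $G$, and let $r$ be the rank of its image in $A(K)$. Then we have
$$E_\Gamma(x)\ll x^{\theta}\qquad\text{where}\qquad \theta=\frac{g\,(r+2g)}{r\,(g+u)}\,.$$
In particular, if $r>2g^2/u$ then $p$ divides $\#\Gamma_\p$ for a set of primes of density one. For the universal vector extension of $A$ the exponent is $\frac12+\frac gr$ and the condition is $r>2g$.
\end{thm}

The points of a universal vector extension are line bundles with an integrable connection on the dual abelian variety. In this language we have:

\begin{thm}\label{intro2}
Let $B$ be a geometrically simple abelian variety of dimension $g\geq 1$ over $K$. Consider $r\geq 1$ line bundles with integrable connection on $B$, whose classes in $\Pic(B)$ are linearly independent. The number of primes of norm at most $x$ at which all of them have vanishing $p$-curvature is $O(x^{1/2+g/r})$.
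\end{thm}

We need no assumption on the endomorphism ring. Theorem~\ref{intro1} also gives information on individual points:

\begin{cor}\label{twists}
Let $A/\Q$ be geometrically simple of dimension $g\geq 1$, and let $\varepsilon>0$. With at most $4g/\varepsilon$ exceptions, the quadratic twists $A'$ of $A$ have the following property: for every rational point of infinite order on the universal vector extension of $A'$, the primes $p$ at which its order is coprime to $p$ have lower density less than $\varepsilon$.
\end{cor}

These statements rest on a general lower bound for $\#\Gamma_\p$. It depends on three parameters: the dimension $d\geq 1$ of $G$; the integer $b$ such that $G$ has $M^b$ geometric points of order dividing $M$; and a number $\mu$ which measures the rank of $\Gamma$ in the quotients of $G$, see definition~\ref{mu}.

\begin{thm}\label{general}
Suppose that $\mu d>b$, and write $\lambda=d-b/\mu$. For $y\geq 2$ we have
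$$\#\{\p:\ \#\Gamma_\p\leq y\}\ll y^{1/\lambda}\,.$$
\end{thm}

Thus $\#\Gamma_\p>\N\p^{\lambda-\varepsilon}$ holds for almost all $\p$, while the whole group has about $\N\p^d$ points over the residue field. What makes this useful for $\ell=p$ is that the unipotent part of $G$ increases $d$ without increasing $b$. So $\lambda$ can exceed the dimension of the semiabelian quotient, and then $\Gamma_\p$ must meet the unipotent part.

Our results fall short of the expected statement for a single point, since they give no density zero result for $r\leq 2g$. They also say nothing about Wieferich primes, which are the analogous problem for $\Gm$ modulo $\p^2$.

For $G=\Gm$ and fixed $\ell$, the density was found by Hasse over $\Q$ and by Perucca~\cite{Perucca} over every number field. Other algebraic groups were treated by Jones and Rouse~\cite{JR} and by Lombardo and Perucca~\cite{LP}. The classical lower bounds for $\#\Gamma_\p$ are those of Matthews~\cite{Matthews}, see also Gupta and Murty~\cite{GM}. They have exponent $r/(r+1)$ for $\Gm$ and $r/(r+2)$ for abelian varieties. These exponents stay below $1$ in every dimension, so they cannot detect a factor $p$. Theorem~\ref{general} recovers them for $\Gm$ and for elliptic curves.

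Concerning theorem~\ref{intro2}, the rank one case of Grothendieck's $p$-curvature conjecture states that a flat line bundle has finite order if its $p$-curvature vanishes at all but finitely many primes. It was proven by D.~and G.~Chudnovsky~\cite{CC}, see also Bost~\cite{Bost}. That method can be made to tolerate an exceptional set of small density, see Tang~\cite{Tang}. Theorem~\ref{intro2} requires several bundles, but it rules out every set of positive density, and with a power saving.

Our proof uses an interpolation determinant in the sense of Laurent~\cite{Laurent}. The idea of letting many primes divide one such determinant appears in the work of Cantor and Straus~\cite{CS}. It was recently applied to Fermat quotients by Bachmann~\cite{Bachmann} and Jaswal~\cite{Jaswal}, following Matsusaka. Division points and parameters similar to $\mu$ are familiar from transcendence theory, see Waldschmidt~\cite{Waldschmidt}. The logarithmic growth of the height of torsion points goes back to Cohen~\cite{Cohen}.

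In section~\ref{secdiv} we collect what we need on division points and define $\mu$. Section~\ref{secheight} bounds the height of the division points. In section~\ref{secdet} we estimate the determinant and prove theorem~\ref{general}. The results on $\ell=p$ are deduced in section~\ref{secdens}, and some examples are listed in tables~\ref{tab1} and~\ref{tab2}.

\subsection*{Notation}

We fix an algebraic closure $\bar K\subseteq\C$. For a prime $\p$ of $K$ we write $k_\p$ for the residue field, $p$ for its characteristic and $\N\p$ for its cardinality. The group law of $G$ is written additively, and $P_1,\ldots,P_s$ are generators of $\Gamma$. By $h$ we mean the absolute logarithmic Weil height on a projective space. Implied constants may depend on $K$, $G$, $\Gamma$ and on fixed auxiliary choices, but not on $x$, $y$, $M$ or $\p$.

\section{Division points}\label{secdiv}

Over $\bar K$, the group $G$ is an extension of an abelian variety of dimension $g$ by $\Gm^t\times\Ga^u$, and we have
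$$d=g+t+u\qquad\text{and}\qquad b=2g+t\,.$$
Multiplication by an integer $M\geq 1$ is an isogeny of degree $M^b$. We fix a locally closed embedding $\iota:G\to\PP^N$ defined over $K$.

By spreading out, there is a finite set of primes $S$ with the following properties. The group $G$ extends to a smooth separated commutative group scheme $\mathcal G$ of finite type over the ring $R$ of $S$-integers. Multiplication by $2$ on $\mathcal G$ is finite \'etale of degree $2^b$. The map $\iota$ extends to a morphism $\mathcal G\to\PP^N_R$, and $\Gamma\subseteq\mathcal G(R)$. For $\p\notin S$ we define $\Gamma_\p$ as the image of $\Gamma$ in $\mathcal G(k_\p)$. Enlarging $S$ does not affect our statements, so we may also assume that any given homomorphism or exact sequence of algebraic groups extends over $R$.

We write $\frac1M\Gamma$ for the group of points $Q\in G(\bar K)$ such that $MQ\in\Gamma$. It is finitely generated, so its field of definition $K_M$ is a number field.

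\begin{lem}\label{reduction}
Let $M$ be a power of $2$, and let $\p\notin S$. Then $\p$ is unramified in $K_M$. If $\q$ is a prime of $K_M$ over $\p$, then the points of $\frac1M\Gamma$ are integral at $\q$, and they have at most $M^b\cdot\#\Gamma_\p$ distinct reductions.
\end{lem}
\begin{proof}
The preimage under $[M]$ of an element of $\mathcal G(R)$ is finite \'etale over $R$. This gives the assertions on ramification and integrality. The reductions lie in the preimage of $\Gamma_\p$ under a finite map of degree $M^b$.
\end{proof}

\begin{defi}\label{mu}
Let $H\neq G_\C$ be a connected algebraic subgroup of $G_\C$. Write $d_H$ and $b_H$ for the parameters $d$ and $b$ of $G_\C/H$, and write $r_H$ for the rank of the image of $\Gamma$ in this quotient. We define
$$\mu=\min_{H}\ \frac{r_H+b_H}{d_H}\,.$$
\end{defi}

The minimum exists because the ratio takes finitely many values. For $j\geq 1$ we consider the finite set
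$$\Sigma_{M,j}=\{Q\in G(\bar K):\ MQ=n_1P_1+\cdots+n_sP_s\ \text{ for some integers }0\leq n_i\leq jM\}\,.$$

\begin{lem}\label{count}
For every $H$ as above, the image of $\Sigma_{M,1}$ in $G_\C/H$ has at least $M^{\mu d_H}$ elements.
\end{lem}
\begin{proof}
Some $r_H$ of the generators are independent modulo $H$. So the sums $\sum n_iP_i$ with $0\leq n_i\leq M$ give at least $M^{r_H}$ points of the quotient. Each of them has $M^{b_H}$ preimages under $[M]$. Since $H(\C)$ is divisible, all these preimages come from $\Sigma_{M,1}$. We conclude because $r_H+b_H\geq\mu d_H$.
\end{proof}

We will use the zero estimate of Philippon, which builds on work of Masser and W\"ustholz. We only need the case without multiplicities:

\begin{thm}[{\cite[thm.~2.1]{Philippon}}]\label{zero}
There is a constant $c_0\geq 1$, depending only on $G$ and $\iota$, with the following property. Let $\Sigma\subseteq G(\C)$ be a finite set containing $0$. Suppose that a form of degree $D\geq 1$ vanishes at all sums of $d$ elements of $\Sigma$, but not identically on $G$. Then there is a connected algebraic subgroup $H\neq G_\C$ such that the image of $\Sigma$ in $G_\C/H$ has at most $c_0D^{d_H}$ elements.
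\end{thm}

\begin{lem}\label{injective}
If $1\leq D\leq M^\mu/(2c_0)$, then every form of degree $D$ which vanishes on $\Sigma_{M,d}$ vanishes on $G$.
\end{lem}
\begin{proof}
A sum of $d$ elements of $\Sigma_{M,1}$ belongs to $\Sigma_{M,d}$. For every $H$ we have $d_H\geq 1$ and hence $c_0D^{d_H}<M^{\mu d_H}$. Now compare theorem~\ref{zero} with lemma~\ref{count}.
\end{proof}

\section{Heights of division points}\label{secheight}

The aim of this section is to show that the points of $\Sigma_{M,d}$ have small height:

\begin{thm}\label{height}
For every $M\geq 2$ and every $Q\in\Sigma_{M,d}$ we have $h(\iota Q)\ll\log M$.
\end{thm}

Recall that if $X$ is locally closed in a product of projective spaces and $\varphi:X\to\PP^n$ is a morphism, then
\begin{equation}\label{functorial}
h(\varphi(Q))\ll 1+h(Q)\qquad\text{for all }Q\in X(\bar K)\,,
\end{equation}
where $h(Q)$ is the sum of the heights of the components. Indeed, $X$ is covered by finitely many open sets on which $\varphi$ is given by polynomials.

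Heights are absolute, so in this section we may replace $K$ by a finite extension. We then have an exact sequence
$$0\longrightarrow L\longrightarrow G\stackrel{\pi}{\longrightarrow}A\longrightarrow 0\qquad\text{with}\qquad L=\Gm^t\times\Ga^u\,,$$
where $A$ is an abelian variety, which we embed by a symmetric very ample line bundle. Torsors under $L$ are Zariski locally trivial. So some power of this bundle has sections $z_0,\ldots,z_m$ without common zeros such that $\pi$ has a section $\sigma_i$ over each $A_i=\{z_i\neq 0\}$. The morphism $z:A\to\PP^m$ which they define is finite, by ampleness.

Let $v$ be an absolute value of $\bar K$ extending one of the standard absolute values of $\Q$. Call $\chi_1,\ldots,\chi_t$ the multiplicative coordinates of $L$ and $\xi_1,\ldots,\xi_u$ the additive ones. For $l\in L(\bar K)$ put
$$\|l\|_v=\max_{j,k}\big(1,\ |\chi_j(l)|_v,\ |\chi_j(l)|_v^{-1},\ |\xi_k(l)|_v\big)\,.$$
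We have $\|-l\|_v=\|l\|_v$ and $\|l+l'\|_v\leq\|l\|_v\|l'\|_v$, the latter up to a factor $2$ if $v$ is archimedean. The usual weighted sum of $\log\|l\|_v$ over the places is the height $h(l)$ for the embedding $(1:\chi:\chi^{-1}:\xi)$ of $L$.

For $a\in A(\bar K)$, let $i_v(a)$ be the least index $i$ for which $|z_i(a)|_v$ is maximal. For $Q\in G(\bar K)$ with $\pi Q=a$ we define
$$l_v(Q)=Q-\sigma_{i_v(a)}(a)\ \in L(\bar K)\,.$$
This map is a homomorphism up to a bounded error. To state this, call a family of real numbers $c_v\geq 1$ \emph{admissible} if $c_v$ depends only on the place of $\Q$ below $v$, and equals $1$ for all but finitely many of these places.

\begin{lem}\label{quasi}
There is an admissible family $c_v$ such that for all $v$ and all $Q,Q'\in G(\bar K)$ we have
$$\|l_v(Q+Q')-l_v(Q)-l_v(Q')\|_v\leq c_v\,.$$
\end{lem}
\begin{proof}
Write $a=\pi Q$ and $a'=\pi Q'$. Let $i,j,k$ be the values of $i_v$ at $a$, $a'$, $a+a'$. The element to be bounded is
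\begin{equation}\label{cocycle}
\sigma_i(a)+\sigma_j(a')-\sigma_k(a+a')\,.
\end{equation}
The morphism $A\times A\to(\PP^m)^3$ which sends $(a,a')$ to $(z(a),z(a'),z(a+a'))$ is finite. Formula \eqref{cocycle} defines a morphism to $L$ on the preimage of the standard affine chart indexed by $(i,j,k)$. So each of its coordinates $\chi^{\pm1}$, $\xi$ satisfies a fixed monic equation, whose coefficients are polynomials over $K$ in the affine coordinates of that chart. By the choice of $i,j,k$, these affine coordinates have absolute value at most $1$ at our point. Hence the coefficients, and then also the roots, are bounded by an admissible family. Finally, there are only finitely many triples $(i,j,k)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{height}]
As $v$ varies, the elements $l_v(0),l_v(P_1),\ldots,l_v(P_s)$ take finitely many values. So we may suppose that their norms are also at most $c_v$.

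The point $MQ$ is the sum of $M$ copies of $Q$. It is also a sum of at most $sdM+1$ points taken from $\{0,P_1,\ldots,P_s\}$. Apply lemma~\ref{quasi} repeatedly to both sums. We find that $M\cdot l_v(Q)$ is a sum of at most $CM$ elements of $L(\bar K)$ of norm at most $c_v$, where $C=2sd+1$. For a multiplicative coordinate this gives
$$|\chi(l_v(Q))|_v^{\pm M}\leq c_v^{CM}\,.$$
For an additive coordinate it gives
$$|M|_v\cdot|\xi(l_v(Q))|_v\leq\left\{\begin{array}{ll} c_v&\text{if $v$ is non-archimedean}\\ CMc_v&\text{if $v$ is archimedean.}\end{array}\right.$$
Thus there is an admissible family $c'_v$, independent of $M$ and $Q$, such that
\begin{equation}\label{local}
\|l_v(Q)\|_v\leq c'_v\cdot\max(1,|M|_v^{-1})\,.
\end{equation}

Let $a=\pi Q$. The square root of the N\'eron--Tate height $\hat h$ is a seminorm on $A(\bar K)$, so we have $\hat h(a)^{1/2}\leq d\sum_i\hat h(\pi P_i)^{1/2}$. Therefore $h(a)=O(1)$. Choose $i$ such that $a\in A_i$, and put $l=Q-\sigma_i(a)$. For each $v$ we have
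$$l=l_v(Q)+(\sigma_j-\sigma_i)(a)\qquad\text{with }j=i_v(a)\,.$$
Summing over the places of $K(Q)$ and using \eqref{local}, we get
$$h(l)\leq\log M+O(1)+\sum_{j:\ a\in A_j}h\big((\sigma_j-\sigma_i)(a)\big)\,.$$
The last sum is $O(1)$, by \eqref{functorial} applied on $A_i\cap A_j$. To conclude, apply \eqref{functorial} to the morphism $A_i\times L\to\PP^N$ which sends $(a,l)$ to $\iota(\sigma_i(a)+l)$.
\end{proof}

\section{Estimating the interpolation determinant}\label{secdet}

We now evaluate monomials at the division points. If $\#\Gamma_\p$ is small, then many columns of the resulting matrix coincide modulo every prime over $\p$.

\begin{proof}[Proof of theorem~\ref{general}]
Let $\mathcal P$ be any finite set of primes $\p\notin S$ satisfying $\#\Gamma_\p\leq y$. We have to bound $\#\mathcal P$.

\emph{Choice of the parameters.} Since $\mu d>b\geq 0$, we may take for $M$ the least power of $2$ such that
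$$M^\mu\geq 4c_0\qquad\text{and}\qquad M^{\mu d-b}\geq 2\,d!\,(4c_0)^d\,y\,.$$
Let $D$ be the integer part of $M^\mu/(2c_0)$. Then $D\geq M^\mu/(4c_0)\geq 1$. Since $\mu/(\mu d-b)=1/\lambda$, we have
\begin{equation}\label{sizes}
D\ll y^{1/\lambda}\qquad\text{and}\qquad\log M\ll\log y\,.
\end{equation}
Choose monomials $F_1,\ldots,F_n$ which are a basis for the forms of degree $D$ modulo those vanishing on $G$. Some $d+1$ of the coordinates are algebraically independent on the cone over $G$, hence
\begin{equation}\label{dimension}
(D+1)^N\geq n\geq\binom{D+d}{d}\geq\frac{D^d}{d!}\geq 2yM^b\,.
\end{equation}

\emph{A non-zero determinant.} Choose projective coordinates in $K_M$ for the points of $\Sigma_{M,d}$. By lemma~\ref{injective}, the matrix of the values of $F_1,\ldots,F_n$ at these points has rank $n$. So there are $Q_1,\ldots,Q_n\in\Sigma_{M,d}$, with coordinate vectors $\mathbf x_1,\ldots,\mathbf x_n$, such that
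$$\Delta=\det\big(F_i(\mathbf x_j)\big)_{i,j}\neq 0\,.$$
For a place $w$ of $K_M$, write $|\mathbf x|_w$ for the maximum norm and put
$$\Delta_w=|\Delta|_w\cdot\prod_{j=1}^n|\mathbf x_j|_w^{-D}\,.$$
This number does not change if the vectors $\mathbf x_j$ are rescaled. It is at most $n!$ if $w$ is archimedean, and at most $1$ otherwise. Let $n_w$ be the local degree at $w$ divided by $[K_M:\Q]$. The product formula gives
\begin{equation}\label{product}
\sum_w n_w\log\Delta_w=-D\sum_{j=1}^n h(\iota Q_j)\,.
\end{equation}

\emph{The primes in $\mathcal P$.} Let $w$ correspond to a prime $\q$ of $K_M$ over some $\p\in\mathcal P$. Rescale each $\mathbf x_j$ so that it is integral at $\q$ and its first unit coordinate equals $1$. Points with the same reduction then have congruent coordinate vectors. By lemma~\ref{reduction} and \eqref{dimension}, the matrix has at most $yM^b\leq n/2$ distinct columns modulo $\q$. After subtracting congruent columns from one another, at least $n/2$ columns are divisible by $\q$. This shows
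$$n_w\log\Delta_w\leq-\frac n2\cdot\frac{\log\N\q}{[K_M:\Q]}\,.$$
Since $\p$ is unramified in $K_M$, we have $\sum_{\q\mid\p}\log\N\q=[K_M:K]\log\N\p$.

\emph{Conclusion.} Insert the local bounds into \eqref{product}, and divide by $n$. We obtain
$$\frac{1}{2[K:\Q]}\sum_{\p\in\mathcal P}\log\N\p\ \leq\ D\cdot\max_j h(\iota Q_j)+\log n\,.$$
By theorem~\ref{height}, \eqref{sizes} and \eqref{dimension}, the right-hand side is $O(y^{1/\lambda}\log y)$. So $\mathcal P$ contains $O(y^{1/\lambda})$ primes of norm greater than $y^{1/\lambda}$. The field $K$ has only $O(y^{1/\lambda})$ other primes, and the theorem follows.
\end{proof}

\section{The density of reductions whose order is coprime to the residue characteristic}\label{secdens}

For large $x$, the number of primes of norm at most $x$ has order $x/\log x$. Thus a bound $O(x^\theta)$ with $\theta<1$ implies natural density zero.

\subsection{The case of an arbitrary commutative group}

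\begin{thm}\label{anygroup}
Let $u$ be the dimension of the unipotent part of $G$.
\begin{enumerate}
\item If $\mu u>b$, then $p$ divides $\#\Gamma_\p$ for a set of primes of density one.
\item If $\mu>b$, then $\Gamma_\p$ contains the whole $p$-Sylow subgroup of $\mathcal G(k_\p)$ for a set of primes of density one.
\end{enumerate}
In both cases, the number of exceptions of norm at most $x$ is $O(x^\theta)$ for some $\theta<1$.
\end{thm}
\begin{proof}[Proof of 1.]
The assumption means that $u\geq1$ and $\lambda>d-u$. Let $U$ be the unipotent part of $G$. Its points over $k_\p$ form a $p$-group. So if $p\nmid\#\Gamma_\p$, then $\Gamma_\p$ embeds into the reduction of $G/U$, and $\#\Gamma_\p\ll\N\p^{d-u}$. Theorem~\ref{general} gives $E_\Gamma(x)\ll x^{(d-u)/\lambda}$.

\emph{Proof of 2.} Now we have $\lambda>d-1$. We may discard the $O(x^{1/2})$ primes with $\N\p\neq p$. For the others, if $p$ divides the index of $\Gamma_\p$ in $\mathcal G(k_\p)$ then $\#\Gamma_\p\ll x^{d-1}$. By theorem~\ref{general}, this happens for $O(x^{(d-1)/\lambda})$ primes.
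\end{proof}

\subsection{The case of a vector extension}

Let $A$ be a geometrically simple abelian variety of dimension $g\geq1$, and let $G$ be an extension of $A$ by $V=\Ga^u$. Write $r$ for the rank of the image of $\Gamma$ in $A(K)$. The extension is classified by a linear map $V^\vee\to H^1(A,\mathcal O_A)$, whose kernel is $\Hom(G,\Ga)$. In particular, the vanishing of this group is not affected by extending the base field. The \emph{universal vector extension} is the one for which the linear map is an isomorphism. It satisfies $u=g$ and $\Hom(G,\Ga)=0$.

\begin{lem}\label{vector}
If $\Hom(G,\Ga)=0$ and $r\geq 1$, then $\Gamma$ is Zariski dense in $G$, and for $y\geq2$ we have
$$\#\{\p:\ \#\Gamma_\p\leq y\}\ll y^{\frac{r+2g}{r(g+u)}}\,.$$
\end{lem}
\begin{proof}
Let $H\neq G_\C$ be a connected algebraic subgroup. Its image in $A_\C$ is either trivial or everything. In the second case $G_\C/H$ would be a non-trivial quotient of $V_\C$, contradicting $\Hom(G,\Ga)=0$. So we have $H\subseteq V_\C$. Since $r\geq1$, it follows that $\Gamma$ is Zariski dense.

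We also get $b_H=2g$, $r_H\geq r$ and $d_H\leq g+u$. Therefore
$$\mu\geq\frac{r+2g}{g+u}\qquad\text{and}\qquad\lambda=g+u-\frac{2g}{\mu}\geq\frac{r(g+u)}{r+2g}>0\,,$$
and we may apply theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intro1}]
Suppose first that there is a non-zero homomorphism $G\to\Ga$. By Zariski density, some element of $\Gamma$ has non-zero image. This image has order $p$ modulo all but finitely many $\p$, so $E_\Gamma(x)=O(1)$.

Now let $\Hom(G,\Ga)=0$. If $p\nmid\#\Gamma_\p$ then $\Gamma_\p$ embeds into $A(k_\p)$. For $\N\p\leq x$, the Weil bound gives
$$\#\Gamma_\p\leq(1+\sqrt{\N\p})^{2g}\leq(4x)^g\,.$$
We conclude by lemma~\ref{vector} with $y=(4x)^g$.
\end{proof}

\begin{rem}
The $K$-endomorphisms of $A$ lift to the universal vector extension, and they preserve the property of having order coprime to $p$ modulo $\p$. So in that case we may take for $r$ the $\mathbb Z$-rank of the $\mathrm{End}_K(A)$-module generated by the image of $\Gamma$. For example, if $A$ has real multiplication over $K$ by a field of degree $g$, then three points which are independent over that field give $E_\Gamma(x)\ll x^{5/6}$.
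\end{rem}

\begin{proof}[Proof of corollary~\ref{twists}]
For a square-free integer $e$, let $A_e$ be the twist of $A$ by $\Q(\sqrt e)$, and let $G_e$ be its universal vector extension. For each $e$ in some finite set, take a point $R_e\in G_e(\Q)$ of infinite order. Let $T_e$ be the set of primes $p$ at which the order of $R_e$ is coprime to $p$. It suffices to show that the lower densities of the sets $T_e$ add up to at most $4g$.

If the image of $R_e$ in $A_e$ is torsion, then a multiple of $R_e$ is a non-zero vector and $T_e$ is finite. So we may suppose that all these images have infinite order. We claim that the primes lying in more than $4g$ of the sets $T_e$ have density zero, which implies what we want.

Let $p$ be such a prime, and suppose that it is sufficiently large. Then there are $2g+1$ distinct indices $e_0,\ldots,e_{2g}$ with $p\in T_{e_i}$ which have the same Legendre symbol modulo $p$. So $p$ splits completely in the field $K$ generated by the numbers $\sqrt{e_0e_i}$. Over $K$ we may identify each $G_{e_i}$ with $G_{e_0}$, and we let $\Gamma\subseteq G_{e_0}(K)$ be generated by the points $R_{e_i}$. The group $\Gal(K/\Q)$ acts on their images in $A_{e_0}(K)\otimes\Q$ through distinct characters, so $r=2g+1$. For $\p\mid p$, the abelian group $\Gamma_\p$ is generated by elements of order coprime to $p$, hence $p\nmid\#\Gamma_\p$.

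By theorem~\ref{intro1}, each choice of the indices accounts for $O(x^{1/2+g/(2g+1)})$ primes $p\leq x$. There are finitely many choices, and the claim follows.
\end{proof}

\subsection{The case of flat line bundles}

\begin{proof}[Proof of theorem~\ref{intro2}]
Let $A$ be the dual of $B$, which is again geometrically simple, and let $G$ be its universal vector extension. By Mazur and Messing~\cite[ch.~I]{MM}, the group $G$ parametrizes the line bundles in $\Pic^0(B)$ endowed with an integrable connection, and the group law is the tensor product. This description holds for abelian schemes and commutes with base change.

In characteristic zero, a line bundle on $B$ with a connection lies in $\Pic^0(B)$. So the given bundles generate a group $\Gamma\subseteq G(K)$ whose image in $A(K)$ has rank $r$.

Let $\p\notin S$, write $B_\p$ for the reduction of $B$, and let $F:B_\p\to B_\p^{(p)}$ be the relative Frobenius. By Cartier's theorem~\cite[thm.~5.1]{Katz}, a flat line bundle with vanishing $p$-curvature is isomorphic to $F^*\mathcal L$ with its canonical connection, for some line bundle $\mathcal L$ on $B_\p^{(p)}$. An isogeny induces an injection on N\'eron--Severi groups. So if $F^*\mathcal L$ is algebraically equivalent to zero, then the same holds for $\mathcal L$.

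The points of $\mathcal G(k_\p)$ with vanishing $p$-curvature therefore lie in a homomorphic image of $\Pic^0(B_\p^{(p)})(k_\p)$. This group has at most $(1+\sqrt{\N\p})^{2g}$ elements. If all the given bundles have vanishing $p$-curvature and $\N\p\leq x$, we deduce $\#\Gamma_\p\leq(4x)^g$. It remains to apply lemma~\ref{vector} with $u=g$.
\end{proof}

Table~\ref{tab1} lists the parameters of theorem~\ref{general} for some groups. There $A$ is geometrically simple of dimension $g$, and $\Gamma$ has rank $r\geq1$. In the last two lines we assume that its image in $A$ also has rank $r$. Table~\ref{tab2} gives some values of the exponent in theorem~\ref{intro1}. For the universal vector extension and $r=2g$ we have exactly $\lambda=g$, and this is why the method stops there.

\begin{table}[ht]\caption{The parameters in theorem~\ref{general}.}\label{tab1}
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
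\hline
$G$ & $d$ & $b$ & $\mu$ & $\lambda$\\
\hline
$\Gm$ & $1$ & $1$ & $r+1$ & $r/(r+1)$\\
\hline
$A$ & $g$ & $2g$ & $(r+2g)/g$ & $gr/(r+2g)$\\
\hline
non-split extension of $A$ by $\Ga$ & $g+1$ & $2g$ & $(r+2g)/(g+1)$ & $(g+1)r/(r+2g)$\\
\hline
universal vector extension of $A$ & $2g$ & $2g$ & $(r+2g)/(2g)$ & $2gr/(r+2g)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]\caption{Examples of the bound $E_\Gamma(x)\ll x^\theta$.}\label{tab2}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(g,u,r)$ & $(1,1,3)$ & $(1,1,4)$ & $(2,2,5)$ & $(2,1,9)$ & $(3,3,7)$\\
\hline
$\theta$ & $5/6$ & $3/4$ & $9/10$ & $26/27$ & $13/14$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
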